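# Building a Line in Three Dimensions by an Automaton

Claude

*Autonomous unpublished manuscript*

## Abstract

A robot controlled by a deterministic finite automaton moves through a connected structure of $n$ identical bricks in the face-centered cubic lattice. It sees only the neighboring cells, carries at most one brick, and must never disconnect the structure. This is the three-dimensional model of hybrid programmable matter. Its basic task is to turn an unknown structure into a canonical shape, such as a line. The best known algorithms take $O(n^3)$ steps, whereas the lower bound is $\Omega(n^2)$.

We close this gap. We construct an automaton that starts with one brick in hand, as in the earlier work, turns every connected structure into a line in $O(n^2)$ steps, and stops. Within the same optimal time it can instead build a shape of diameter $O(n^{1/3})$. With a constant number of spare bricks, the method works in grids of every fixed dimension.

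## 1 Introduction

**The problem.** In hybrid programmable matter, a simple robot rearranges a large number of passive bricks. The bricks must hold together throughout, since otherwise the pieces could drift apart. The first step of shape formation is to bring an arbitrary structure into a form that the robot can navigate, and the standard choice is a line.

In the plane this takes $\Theta(n^2)$ steps [6]. In three dimensions, Hinnenthal, Rudolph and Scheideler [8] build a line in $O(n^3)$ steps using one spare brick. They also show that, without a spare brick, the robot cannot always find a brick that is safe to move. Hinnenthal, Liedtke and Scheideler [7] build a more general shape, called an icicle, again in $O(n^3)$ steps. Their simulations show roughly quadratic running times, but to our knowledge no subcubic bound has been proved. The obstacle is that the robot cannot tell locally whether removing a brick disconnects the structure, and it cannot remember where it has been.

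**Our results.** We show that $O(n^2)$ steps suffice in the model of [7, 8], with the same single spare brick. This is worst-case optimal. A line is a special icicle, so the result improves both earlier bounds. The robot can also build a shape of diameter $O(n^{1/3})$ in this time, a guarantee that the algorithm of [7] does not give. With a constant number of spare bricks, the corresponding results hold in every fixed dimension. Our constants are very large, and we do not try to reduce them.

We take our strategy from the nest-building algorithm of Czyzowicz, Dereniowski and Pelc [4]. Their robot grows a nest by making one trip per brick, along a search walk that is prepared so that the way back can be recognized locally. They prepare the walk by cutting off its side branches and reconnecting them on the return. We may not cut off anything, and we cannot use planarity. Three new ingredients make up for this.

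1. The search walk follows a locally computable permutation, so it can be retraced in the unchanged structure.
2. The walk is kept from one trip to the next. Each trip either lengthens it or finds, near its far end, a brick that is provably safe to remove.
3. When the growing nest runs into the walk, the pieces of the walk are recorded in the nest and used later.

As a result there are only $O(n)$ trips, each of length $O(n)$.

**The model.** Let $d\ge2$, and let $\Sigma\subseteq\{-1,0,1\}^d\setminus\{0\}$ be a symmetric set containing the unit vectors $e_1,\dots,e_d$. The *cells* are the points of $\mathbb Z^d$. Two cells are *neighbors* if their difference is in $\Sigma$. The face-centered cubic (FCC) lattice has $d=3$ and
$$\Sigma=\pm\{e_1,\ e_2,\ e_3,\ e_1+e_2,\ e_2+e_3,\ e_1+e_2+e_3\}.$$
These are the coordinates of [7], with the second axis reversed.

A cell is *full* if it holds a brick, and the set of full cells is the *field*. We identify a brick with its cell. The robot is a deterministic finite automaton with a compass. It sees which of its own and the neighboring cells are full. In one step it moves to a neighboring cell (full or empty), lifts the brick in its cell, drops its brick in its cell if that is empty, or stops. It carries at most one brick.

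At all times the field, together with the robot's cell if the robot carries a brick, must be connected. Our robot also always stays on or next to a full cell. Initially the field is connected, and the robot stands on it and carries one brick. The total number of bricks is $n$, and time is the number of steps.

**Related work.** The planar hybrid model is due to Gmyr et al. [6], who build lines, blocks and trees in optimal quadratic time. Friemel, Liedtke and Scheffer [5] study reconfiguration into a marked target in that model. The algorithm of [4] works in the square grid and may disconnect the field. It takes time $O(sn)$, where $s$ is the largest Manhattan distance between two initial bricks. Kant, Pattanayak and Mandal [9] use its search walks to build a fort.

Automata that cannot move bricks are much weaker. Two pebbles suffice to search planar mazes [2], but no finite team of automata searches all three-dimensional mazes [3]. For sliding cubes, a quadratic number of moves suffices [1], but those moves are planned with knowledge of the whole structure.

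We use several known ideas. Moving a whole row at an extreme of the field goes back to [6, 8] and to the shifting operation of [4]. Reversible walks defined by local permutations generalize the right-hand rule and appear in exploration sequences [10]. Computing a maximal matching one color class at a time is standard in distributed computing.

## 2 Terminology and preliminaries

All constants depend only on $d$ and $\Sigma$. The *distance* between two bricks is measured along paths in the field. The *gap* between two cells is their distance in the maximum norm, so the gap never exceeds the distance. A *cube of side $s$* is a translate of $\{0,\dots,s-1\}^d$. In constant time the robot can explore all bricks within a constant distance. It can also remember bounded maps, and its coordinates modulo a constant.

Fix $\ell\ge d$ with $2^{\lfloor \ell/2\rfloor-1}>(2\ell)^d$, and put $\lambda=3\ell+3$. A brick is a *link* if it has exactly two full neighbors. It is *loose* if any two of its full neighbors are joined by a path of length at most $4\ell$ that avoids it. Removing a loose brick keeps the field connected. So does removing the center of a full cube of side 3.

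**Lemma 2.1.** *Let $b$ be a brick of a field $F$, and let $X$ be empty or consist of one full neighbor $x$ of $b$. Let $B$ be the set of bricks at distance less than $\ell$ from $b$ in $F\setminus X$. If $X=\{x\}$, assume that $b$ is the only neighbor of $x$ in $B$. Then $B$ contains a link or a loose brick of $F$.*

*Proof.* Suppose not. Then every brick of $B$ has at least three full neighbors. Take a breadth-first tree of $B$ rooted at $b$. A brick of depth between $1$ and $\ell-2$ has all its full neighbors in $B$. It has a child, since otherwise the rest of the tree would show that it is loose.

Let $y$ have depth $j$, where $1\le j\le\ell-3$. Suppose that $y$ has a single child $y'$, and that $y'$ has a single child. A third neighbor $w$ of $y'$ has depth at most $j+2$, so it is not a descendant of $y$. Deleting $y$ from the tree and adding the edge $y'w$ gives a tree, which shows that $y$ is loose.

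Hence $y$ has at least two descendants of depth $j+2$. It follows that $|B|\ge2^{\lfloor\ell/2\rfloor-1}$, which contradicts $|B|\le(2\ell)^d$. ∎

A *port* is a pair $(x,b)$, where $x$ is a link and $b$ is one of its full neighbors. We call $b$ the *front* of the port, and the other full neighbor of $x$ its *rear*. Two distinct ports $(x,b)$ and $(x',b')$ are *close* if there is a walk $x,b,\dots,b',x'$ of length at most $\ell+1$ with no link in its interior. The single edge $xx'$ is allowed, with $b=x'$ and $b'=x$.

We partition the ports into groups. Color $(x,b)$ by the pair $(x\bmod 10\lambda,\ b-x)$, and color a pair of close ports by its two colors. Two close pairs sharing a port get different colors. Build a maximal matching of close ports greedily, taking the colors of pairs in a fixed order. Each matched pair starts a *group*. An unmatched port that is close to some port joins the group of the least-colored such port, which is matched by maximality. A port close to no port forms a group by itself and is called *stuck*.

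Ports in one group have distinct colors. Let $\sigma$ permute each group cyclically in the order of colors. Define $\operatorname{next}(p)$ to be the port other than $\sigma(p)$ on the link of $\sigma(p)$. This is a permutation of the ports, and we denote its inverse by $\operatorname{prev}$.

**Proposition 2.1.** *There is a constant $R\ge5\lambda$ such that the following hold for every port $p=(x,b)$.*

1. *The ports $\operatorname{next}(p)$ and $\operatorname{prev}(p)$ are determined by $x\bmod10\lambda$ and the bricks within distance $R$ of $x$.*
2. *If $p$ is not stuck, there is a walk of length at most $\lambda$ from $x$ to the link of $\operatorname{next}(p)$. It leaves through the front of $p$, arrives through the rear of $\operatorname{next}(p)$, and has no link in its interior.*
3. *If $p$ is stuck, there is a loose brick at distance less than $\ell$ from $b$ in $F\setminus\{x\}$.*

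*Proof.* The greedy procedure has a constant number of stages, and each decision depends only on close ports. This gives (1).

Two ports of a group are joined by a chain of at most three close pairs. An intermediate port of the chain is close to two ports, so its front is not a link. Joining the walks at these fronts gives (2).

For (3), let $B$ be as in Lemma 2.1 with $X=\{x\}$. If $B$ contained a link, then the link of $B$ nearest to $b$ would have a port close to $p$. So $B$ contains no link. If $B$ contained the rear of $p$, then the two ports of $x$ would be close. Lemma 2.1 therefore gives a loose brick. ∎

The robot will keep a bounded number of spare bricks near itself. Let $F$ be a connected field and $a\in F$. List all cells by increasing $\ell_1$-distance from $a$, breaking ties lexicographically. The *pile of $k$ bricks with anchor $a$* is the shortest initial segment $I$ of this list that contains $a$ and $k$ cells outside $F$. Those $k$ cells hold *extra* bricks. The real field is then $F\cup I$, which is connected. The robot remembers the offsets of the extra bricks from $a$, so it can disregard them.

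**Lemma 2.2.** *As long as the piles have bounded radius, the robot can perform each of the following in constant time, keeping the real field connected:*

- *move the anchor to a brick of $F$ at bounded distance;*
- *transfer a brick from the pile to a cell outside $F$ that neighbors the anchor;*
- *transfer to the pile a brick $y\ne a$ at bounded distance, provided that $F\setminus\{y\}$ is connected.*

*Proof.* To move the anchor, the robot maintains initial segments $I$ and $I'$ of the old and new lists. The real field is $F\cup I\cup I'$, which is always connected. The robot shortens $I$ from its end. Whenever this releases a brick, it extends $I'$ to the next empty cell and drops the brick there.

For a transfer, if the cell concerned lies in the pile, only the robot's memory changes. Otherwise the robot carries one brick between that cell and the end of the pile. ∎

The same exchange lets the robot lay the extra bricks along a path from the anchor, and later restore the pile. We call such a path an *arm*. An arm lets the robot inspect cells at a small gap that it could not otherwise reach.

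The following lower bound is the usual transport argument, as in [4, 6].

**Proposition 2.2.** *Transforming a field of diameter $O(n^{1/d})$ into a line, or a line into such a field, takes $\Omega(n^2)$ steps.*

*Proof.* For large $n$, at least $n/2$ cells of the line have gap more than $n/8$ from the other field. Hence $n/2$ different bricks must each be carried for more than $n/8$ steps. ∎

## 3 The algorithm

The robot first collects enough bricks to fill one large cube. This cube is the first room of a *nest*, which grows in direction $e_1$ and stores the bricks brought to it. The robot follows $\operatorname{next}$ away from the nest along a *trail*, whose far end is marked by a pile. In each round it tries to lengthen the trail by one port. If the new port would come close to the nest or to an earlier part of a trail, the robot has found a cycle, and it removes a link of that cycle. When all bricks are in the nest, the robot turns the nest into a line.

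We fix the remaining constants. Put
$$t=R+\lambda,\qquad D=t+2,\qquad T=t+(3D+1)\lambda .$$
For an integer $\Lambda$, put $K=4d\Lambda$, $m=\lceil K^{1/d}\rceil+1$ and $r=3dm$. Since $d\ge2$, we can choose $\Lambda$ so large that
$$K\ge(4d+1)^d\qquad\text{and}\qquad\Lambda\ge t+\lambda+2r+2 .$$
The side $c$ of a room is chosen much larger than all these constants, and $M=10\lambda c$.

### 3.1 Collecting the first bricks

This is the only part of the algorithm that is specific to the FCC lattice. The robot puts its spare brick in a pile and takes the anchor along as it moves, using Lemma 2.2. Below, $F$ is the field without the extra bricks. To *fill* a cell means to transfer a brick to it from the pile, unless it is already in $F$. To *take* a brick means to transfer it to the pile.

Let $\beta=e_1+e_2+e_3$. A *row* is a maximal sequence of bricks $v_1,\dots,v_k$ with $v_{i+1}=v_i+e_2$. The directions $e_1,\ e_1+e_2,\ e_3,\ e_2+e_3,\ \beta$ are *upward*.

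**Procedure Harvest** (enlarging the pile)

1. While the current row has an upward neighbor in $F$, move to that neighbor. Let $v_1,\dots,v_k$ be the row reached.
2. If no cell $v_i-e_3$ or $v_i-e_2-e_3$ is in $F$, then, for $i=1,\dots,k-1$, fill $v_i-e_1$ and take $v_i$. Take $v_k$ and exit.
3. Otherwise fill $v_1-\beta$. For $i=1,\dots,k-1$, fill $v_{i+1}-\beta$ and take $v_i$. If the pile has no brick for this filling, instead carry $v_i$ through $v_i-e_1$ to $v_{i+1}-\beta$. Finally take $v_k$.
4. If the pile has grown, exit. Otherwise move to a brick neighboring the lowered row whose first coordinate is that of $v_1$, and go to step 1.

The robot repeats Harvest. It stops doing so as soon as, while looking for a place for an extra brick, it finds all cells within $\ell_1$-distance $dc$ of the anchor full. It then knows a full cube of side $c$. If $F$ shrinks to a single brick first, the robot knows the entire field, which has constant size, and builds the line directly.

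### 3.2 The nest

The full cube determines a tiling of space by *aligned* cubes of side $c$. From now on the robot tracks its coordinates modulo $M$. The nest $N$ is a box formed by consecutive aligned cubes in direction $e_1$, called *rooms*.

The *depth* of a cell in an aligned cube is its gap from the complement of that cube. The cells of depth at most $4\Lambda$ form the *shell*. One fixed cell of depth $3\Lambda$ is the *tag*. The *frame* consists of the shell and the cells whose first coordinate within the cube is divisible by 3. The frame of a room is full and connected. Every other cell of the room neighbors the frame and is called a *slot*. There are three kinds of slots.

- Three *label slots* are normally full. An empty one labels the room as first, as last, or as the place to which the robot is currently shuttling bricks.
- There is a *record slot* for each pair $(z,U)$. Here $z$ is a shell cell, and $U$ is a set of potential ports whose links have gap at most $t+\lambda+2$ from $z$. The record $(z,U)$ is *present* if its slot is empty. At most one record is present for each $z$. A record may be overwritten by another one with the same $z$, possibly with $U=\emptyset$, but it is never erased.
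- All remaining slots belong to the *pantry*, which stores bricks.

There are only $O(c^{d-1})$ shell cells and record slots. So for large $c$ a room has at least $c^d/2$ pantry slots and at most $0.4c^d$ other cells. Bricks lifted to write labels or new records go to the pantry. The number $V$ of *vacancies* is the number of empty pantry slots minus the number of bricks currently borrowed from the pantry.

The first room is prepared as follows. Let $Q$ be the full cube. The robot fills the empty cells of $Q+ce_1$, working outward from $Q$. It uses the brick in its hand, if any, and then bricks from the pantry of $Q$. If twelve pantry slots become empty, it stops, makes $Q$ the nest, and labels it first and last. If $Q+ce_1$ becomes full before that, the robot replaces $Q$ by this cube and repeats. Thus initially $V=10$.

From now on, $F$ denotes the field with all of $N$ regarded as full and with the extra bricks omitted. Links, ports and distances refer to $F$. The bricks of $F\setminus N$ are *outer*. To *store* an outer brick means to remove it from $F$ and bring it to the pantry. Let $\delta(y)$ be the distance from $y$ to $N$. A brick $y$ is *near* if $\delta(y)\le t$, and *far* otherwise. A *block* is a cube of side 3 contained in $F\setminus N$.

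### 3.3 Trails and the marker

A *trail* is a sequence of ports $p_1,\dots,p_k$ with $p_{i+1}=\operatorname{next}(p_i)$. It is *registered* by including $p_1$ in the set $U$ of a present record. To *abandon* a trail is to cancel its registration.

At most one trail is *active*, and the others are *suspended*. The last link of the active trail is the anchor of a pile of $K$ bricks borrowed from the pantry. This pile is the *marker*. The robot remembers the residue of the anchor modulo $M$ and the offsets of the extra bricks. It lengthens or shortens the active trail by moving the marker.

The registered trails satisfy the following invariants.

- **(I1)** All their links are far. For each trail, the link of $\operatorname{prev}(p_1)$ is near. For each suspended trail, the link of $\operatorname{next}(p_k)$ is near.
- **(I2)** All their ports have distinct links. If two of these ports have links at distance at most $t$, then one of the following holds:
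  - they lie on the same trail, at most $D$ positions apart;
  - they lie on different trails, one is among the first $D$ ports of its trail, and the other is among the last $D$ ports of a suspended trail.
- **(I3)** No block has gap at most $\Lambda$ from a link of a trail.

Invariant (I1) tells the robot where a trail begins and ends. Invariant (I2) ensures that work at the far end of the active trail disturbs nothing else. Invariant (I3) ensures that no part of the field near a trail can be mistaken for the nest or the marker.

### 3.4 Finding the next brick

The following procedure is called when the active trail $p_1,\dots,p_k$ has $k\ge3D$ ports. Let $x_i$ be the link of $p_i$, let $x'$ be the link of $\operatorname{next}(p_k)$, and put $W=\{x_{k-D+1},\dots,x_k\}$. To *cut* a brick means to shorten the active trail by $2D$ ports and then store that brick.

**Procedure Advance** (only the first applicable case is executed)

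1. If $\delta(x_k)\le t+\lambda$, choose a shortest path from $x_k$ to $N$, and cut a link of $W$ that is not on it.
2. If $p_k$ is stuck, cut a loose brick within distance $\ell$ of $x_k$.
3. If $x'\in W$, cut $x_k$.
4. If $x'$ is within distance $t$ of a trail link $z\notin W$, choose a shortest path from $x'$ to $z$, and cut a link of $W$ that is not on it.
5. Otherwise *probe* around $x'$, as described in Lemma 4.4. This either stores the center of a block or verifies that no block has gap at most $\Lambda$ from $x'$. In the latter case, append $\operatorname{next}(p_k)$ to the trail.

When there is no trail, the robot starts one. An outer brick $y$ is *dispensable* if $\delta(y)\le T$ and every full neighbor of $y$ is within distance $2T$ of $N$ in $F\setminus\{y\}$. A port is *outward* if $\delta$ is smaller at its rear than at its link.

**Procedure StartTrail**

1. If there is a dispensable brick, store it and exit.
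2. Choose an outward port whose link $x$ satisfies $1\le\delta(x)<2\ell$. Apply $\operatorname{next}$ until a far link is reached. Let $p_1,\dots,p_{3D}$ be this port and its next $3D-1$ successors.
3. Inspect the surroundings of their links with arms of borrowed bricks. If a block has gap at most $\Lambda$ from one of them, store its center and exit.
4. Register $p_1,\dots,p_{3D}$ as the active trail and build the marker.

### 3.5 Extending the nest

A new room may swallow parts of trails. Discarding these trails could waste too much work, so the robot keeps their remaining pieces.

**Procedure ExtendNest**

1. Let $Q$ be the aligned cube after the last room. While the anchor of the marker has gap at most $2c$ from the corner of $Q$, with coordinates taken modulo $M$, shorten the active trail by one port. If no port would remain, return the marker to the pantry and abandon the trail.
2. Fill the frame, the label slots and the record slots of $Q$ from the pantry, memorizing the former contents of $Q$. Add $Q$ to $N$ and move the label "last" to it.
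3. Traverse all trails, computing them in the former field. Delete the ports whose links are now near. The maximal remaining pieces become the trails. The piece ending at the marker is active, and the others are suspended. Update the records.

We can now give the whole algorithm. One iteration of its main loop is called a *round*.

**Algorithm Line**

1. Collect a full cube of side $c$ and prepare the first room.
2. Repeat the following. While $V<10$, call ExtendNest. Then execute the first applicable case:
   - (a) If the active trail has fewer than $3D$ ports, return the marker to the pantry and abandon the trail.
   - (b) If there is an active trail, call Advance.
   - (c) If there is a suspended trail, choose one. If it has fewer than $4D$ ports, abandon it. Otherwise build the marker at its last link, make it active, and shorten it by $D$ ports.
   - (d) If there is an outer brick, call StartTrail.
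   - (e) Otherwise leave the loop.
3. Turn the nest into a line.

Our main result is the following.

**Theorem 3.1.** *In the FCC lattice, a finite automaton that initially carries one brick can transform every connected field into a line and stop, in $O(n^2)$ steps, while preserving connectivity.*

*The same holds for every $d\ge2$ and every $\Sigma$ if the robot starts at the corner of a full cube of constant side $c$. In particular, $c^d$ spare bricks suffice.*

*In both statements the line can be replaced by a field of diameter $O(n^{1/d})$. The time bounds are worst-case optimal.*

## 4 Analysis of the algorithm

We first treat the preparation of the nest. We then show that the robot can follow the trails, and that each procedure preserves connectivity and the invariants. Finally we count the rounds.

### 4.1 The first room

**Lemma 4.1.** *Step 1 of Algorithm Line preserves connectivity and takes time $O(n^2)$.*

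*Proof.* Consider a call of Harvest with a nonempty pile and $|F|\ge2$. Every upward move increases the sum of the first and third coordinates. So an execution of step 1 scans each row at most once and takes time $O(n)$.

For a brick $v$ of the row reached, every full neighbor outside the row is one of
$$v-e_1,\quad v-e_1-e_2,\quad v-e_3,\quad v-e_2-e_3,\quad v-\beta .$$
The first four cells are all neighbors of the fifth.

In step 2, only $v-e_1$, $v-e_1-e_2$ and $v-\beta$ can occur, and these are pairwise neighbors. Moreover, $v_i-e_1$ is a neighbor of $v_{i+1}$. Thus each removal keeps $F$ connected. The step takes $k$ bricks and places at most $k-1$, so the pile grows.

In step 3, the cells $v_i-\beta$ and $v_{i+1}-\beta$ are full when $v_i$ is taken, so again $F$ stays connected. If $v_i$ is carried instead, then there are no extra bricks. The intermediate cell $v_i-e_1$ neighbors $v_i-\beta$, $v_{i+1}$ and $v_{i+1}-\beta$, so the carried brick maintains connectivity. The pile grows unless all cells $v_i-\beta$ were empty.

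The brick required in step 4 exists because step 2 did not apply. Let $u$ be the first coordinate of the row reached in step 1. Upward moves do not decrease the first coordinate, so $u$ never decreases during the call. Step 3 removes at least one brick from the half-space of cells with first coordinate at least $u$, and adds none to it. Hence there are at most $n$ iterations, and the call takes time $O(n^2)$.

The pile has bounded radius until a full cube is found, so Lemma 2.2 applies and there are only $O(1)$ calls. Preparing the first room takes constant time for each full cube passed, and there are $O(n)$ of these. ∎

### 4.2 Following the trails

In this subsection we assume (I1)–(I3).

The marker has $\ell_1$-radius at most $r$, even when it temporarily holds $K+1$ extra bricks. Indeed, its anchor is outside the box $N$, so it is a corner of a cube of side $3m$ disjoint from $N$. This cube splits into $m^d>K+1$ cubes of side 3, and by (I3) each of them has a cell outside $F$.

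It follows that the marker meets $N$ only in shell cells, and that all extra bricks lie outside $N$. Since $K\ge(4d+1)^d$, the cube of side 5 centered at the anchor is full.

**Lemma 4.2.** *Standing on a trail link $x$, the robot can determine in constant time the bricks of $F$ within distance $t+\lambda$ of $x$. It can also determine which of them belong to $N$, and whether one of them is the anchor.*

*Proof.* The robot explores the real field to distance $t+\lambda+r$. If an extra brick is within distance $t+\lambda$, then this exploration reaches the anchor. The robot applies two tests to each brick $w$ reached. All cells involved have gap at most $\Lambda$ from $x$.

*First, $w\in N$ if and only if all cells of its aligned cube at gap at most $3m$ from $w$ are full.* If $w\in N$, these cells have depth at most $\Lambda$, because $x\notin N$. So they are full. If $w\notin N$, these cells include $m^d>K+1$ disjoint cubes of side 3 outside $N$. One of these cubes has no extra brick, and by (I3) it is not full.

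*Second, $w$ is the anchor if and only if $w\notin N$, $w$ has the residue of the anchor modulo $M$, and the cube of side 5 centered at $w$ is full.* The anchor has these properties. Conversely, since $N$ is a box and $w\notin N$, that cube contains a cube of side 3 disjoint from $N$. By (I3), the smaller cube contains an extra brick. So $w$ has gap at most $r+2<M$ from the anchor, and equality of the residues shows that $w$ is the anchor.

Both tests can be made by walking on bricks. If the anchor is found, the robot knows all extra bricks and disregards them. Otherwise there are none to disregard. ∎

**Lemma 4.3.** *In time $O(n)$ the robot can travel between the nest and the marker, traverse all trails, build or remove the marker as the algorithm requires, or decide whether case 4 of Advance applies.*

*Proof.* The nest has at most $n$ rooms, and the labels identify its ends. The robot can therefore enumerate all records.

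By (I1), the first link of a trail is within distance $t+\lambda$ of $N$, so the robot reaches it by a local search. By Lemma 4.2 and Proposition 2.1, it can compute $\operatorname{next}$ and $\operatorname{prev}$ along the trail and test whether the resulting link is near. It follows $\operatorname{next}$ until it stands on the anchor or the next link is near. It then follows $\operatorname{prev}$ until the previous link is near. This brings it back to the first port, whose offset from the room of its record it has remembered. By (I2), the trails have at most $n$ ports in total.

During this traversal the robot sees the anchor from every trail link within distance $t+\lambda$ of it. It memorizes the offsets of these links, which suffices to decide case 4.

The marker is built or removed only at a link within constant distance of $N$. The robot labels a nearby room, remembers the offset of the link, and makes $K$ trips through the nest to and from the pantry. It follows no trail while the marker is incomplete. ∎

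**Lemma 4.4.** *The probe in case 5 of Advance can be performed in time $O(n)$.*

*Proof.* The robot uses arms from the anchor to inspect all cells at gap at most $\Lambda+2$ from $x'$. These cells have gap at most $2\Lambda$ from the anchor, so $K$ bricks suffice, and no arm reaches a slot of the nest. To recognize blocks among the full cubes found, the robot must decide which of the $O(1)$ aligned cubes meeting this region are rooms.

An aligned cube containing the anchor is not a room. Any other such cube meets the region only in its shell. The robot explores that shell, disregarding extra bricks. If it is not full, the cube is not a room.

If the shell is full, the robot moves its tag brick to the marker, restores the pile, and goes to inspect the tags of all rooms. Removing the tag preserves connectivity, because the tag is the center of a full cube of side 3. It does not affect Lemma 4.2, which sees the nest only to depth $\Lambda$.

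If some room lacks its tag, then the cube is that room, and the robot returns and restores the tag. Otherwise the tag was the center of a block, and the robot stores it and ends the probe.

Once all these aligned cubes are classified, the robot knows whether a block has gap at most $\Lambda$ from $x'$. If one does, it reaches its center by an arm and stores it. There are $O(1)$ trips in all. ∎

### 4.3 Finding bricks

**Lemma 4.5.** *Let $y$ be an outer brick at distance more than $R$ from all trail links. Suppose that $y$ is far, or that it has gap more than $t+\lambda$ from all trail links. Then deleting $y$ preserves (I1)–(I3). In particular, this holds for the center of any block.*

*Proof.* By Proposition 2.1, $\operatorname{next}$ and $\operatorname{prev}$ do not change at any trail port. Distances do not decrease, and no block is created.

It remains to check that the near links named in (I1) stay near. A shortest path from such a link to $N$ consists of near bricks and lies within distance $t+\lambda$ of a trail link. So it avoids $y$. The last assertion follows from (I3). ∎

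**Lemma 4.6.** *Procedure Advance preserves connectivity and the invariants. In time $O(n)$ it either stores an outer brick or lengthens the active trail by one port.*

*Proof.* The time bound follows from Lemmas 4.3 and 4.4.

We first claim that *every trail link outside $W$ is joined to $N$ in $F\setminus W$*. Follow its trail backward. The walks between consecutive links have no link in their interior, and all trail links are distinct, so this avoids $W$. Continue from the first link along a shortest path to $N$. That path has length at most $t+\lambda$, so its far bricks are within distance $\lambda$ of the first link. The links of $W$ are far. By (I2) and $k\ge3D$, they are at distance more than $t$ from the first link of every trail. This proves the claim.

Consequently, for every $x_i\in W$, the rear of $p_i$ is joined to $N$ in $F\setminus\{x_i\}$. To show that $x_i$ can be removed, it suffices to join the front of $p_i$ to $N$, or to this rear, without using $x_i$.

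*Case 1.* The chosen path has at most $\lambda<D$ far bricks, so some $x_i\in W$ is not on it. From the front of $p_i$, follow the trail to $x_k$, and then follow the path to $N$.

*Case 2.* The loose brick exists by Proposition 2.1. It is far, because case 1 does not apply.

*Case 3.* The port $p_k$ is not stuck. If $x'=x_k$, the walk of Proposition 2.1 joins the front of $p_k$ to its rear. Otherwise it joins the front of $p_k$ to an earlier link of the trail, and the trail leads from there to the rear of $p_k$. In both cases $x_k$ is avoided.

*Case 4.* The chosen path has at most $t+1<D$ bricks, so some $x_i\in W$ is not on it. From the front of $p_i$, follow the trail to $x_k$, continue to $x'$, and take the path to $z$. By the claim, $z$ is joined to $N$ in $F\setminus W$.

In all four cases, the brick $y$ that is cut is far and lies within distance $\ell$ of a link of $W$. No link of $W$ is among the first $D$ links of the active trail. So by (I2), every trail link within distance $t$ of $W$ is among the last $2D$ links of the active trail. After these have been dropped, all trail links are at distance more than $t-\ell\ge R$ from $y$, and Lemma 4.5 applies. The robot removes $y$ using Lemma 2.2, and carries one brick back along the shortened trail.

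*Case 5.* If the center of a block is stored, Lemma 4.5 applies. Otherwise $x'$ is far, because case 1 failed. It satisfies (I2), because cases 3 and 4 failed. The probe has verified (I3) for it. ∎

**Lemma 4.7.** *Procedure StartTrail preserves connectivity. In time $O(n)$ it either stores an outer brick or creates a trail of $3D$ ports satisfying the invariants.*

*Proof.* There is no trail and no marker. The robot scans a neighborhood of constant radius around each room, and it knows from its position which cells belong to $N$. Removing a dispensable brick keeps $F$ connected.

Suppose that no brick is dispensable. An outer brick $y$ with $\delta(y)\le T$ would be dispensable if it were loose, or if none of its neighbors had a larger value of $\delta$. Hence there is a brick with $\delta=\ell$. Lemma 2.1, with $X=\emptyset$, gives a link with $1\le\delta<2\ell$, and one of its ports is outward.

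Let $p=(x,b)$ be any outward port with $\delta(x)\le T-\lambda$. Since $x$ is not dispensable,
$$b\text{ is not within distance }2T\text{ of }N\text{ in }F\setminus\{x\}.\tag{$*$}$$
If $p$ were stuck, the loose brick given by Proposition 2.1 would be outer by $(*)$, and hence dispensable. So $p$ is not stuck. Let $p'=\operatorname{next}(p)$ have link $x'$.

By $(*)$, the walk from $b$ to $x'$ does not return to $x$ through the rear of $p$, so $x'\ne x$. Also by $(*)$, every shortest path from $x'$ to $N$ passes through $x$. Therefore
$$\delta(x)<\delta(x')\le\delta(x)+\lambda\le T .$$
The rear of $p'$ is joined to $N$ through $x$ by a walk of length at most $T$ that avoids $x'$. If $\delta$ were smaller at the front of $p'$ than at $x'$, then $x'$ would be dispensable. So $p'$ is outward.

By induction, $\delta$ increases at each application of $\operatorname{next}$ in step 2, by at least 1 and at most $\lambda$. All values stay at most $t+3D\lambda=T-\lambda$. This gives (I1). It also gives (I2), since ports more than $D$ positions apart have links at distance more than $D>t$. Step 3 establishes (I3) or stores a brick, using $O(1)$ trips to the pantry. ∎

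### 4.4 The nest and the total time

**Lemma 4.8.** *Procedure ExtendNest preserves connectivity and the invariants, and takes time $O(n)$. It deletes $O(1)$ trail ports, creates $O(1)$ trails, and does not decrease $V$.*

*Proof.* Consecutive trail links have gap at most $\lambda$, and $M\ge10c$. So the links dropped in step 1 all lie in one cube of side $4c+1$. They are distinct, so there are $O(1)$ of them. Afterwards the anchor, if there is one, has gap more than $c$ from $Q$.

Step 2 adds bricks working outward from the last room. Bricks already in the slots of $Q$ neighbor its frame. Thus connectivity is preserved.

*The traversal in step 3 is possible.* At links outside $Q$, the proof of Lemma 4.2 applies to the enlarged nest. Whenever the robot sees a room, it reads its label and learns whether the room is $Q$. So it identifies $Q$ before entering it, and it tracks its offset from $Q$ while it is inside or close to it. Since it remembers the former contents of $Q$, it can compute in both the former and the new field. It updates the record of a trail only after traversing that trail, and it writes the records of $Q$ at the end.

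*The invariants hold.* A link that becomes near has gap at most $t$ from $Q$. Hence $O(1)$ ports are deleted and $O(1)$ pieces are created. The links that remain are at distance more than $t>R$ from $Q$, so $\operatorname{next}$ and $\operatorname{prev}$ are unchanged at their ports. Near links stay near. This gives (I1).

A path of length at most $t$ between two far links avoids $N$, so it existed before. Suppose that two ports were at most $D$ positions apart on one trail and now lie on different pieces. Then the later one is among the first $D$ ports of its piece. The earlier one is among the last $D$ ports of its piece, and that piece is suspended. Pairs of the second kind in (I2) remain of that kind. This gives (I2). No block is created, so (I3) holds.

*The new records fit.* Consider a piece that needs a new registration. The port before its first port was deleted, so the link of that port has gap at most $t$ from a boundary cell $w$ of $Q$. Take a cube of side 3 in $Q$ containing $w$. By (I3), it contained an empty cell $z$ before step 2. This $z$ is a shell cell at gap at most $t+\lambda+2$ from the first link of the piece.

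The robot registers the piece in the record of $z$, and pieces with the same $z$ share one record. Each new record sends one brick to the pantry, while filling its cell $z$ took one brick from the pantry. Hence $V$ does not decrease. ∎

**Lemma 4.9.** *The pantry always has the bricks and the empty slots that the algorithm needs.*

*Proof.* After the calls of ExtendNest in a round, $V\ge10$. The rest of the round uses at most three vacancies: one for a stored brick, one for a new record, and one for a temporary label. By Lemma 4.8, ExtendNest does not decrease $V$. So there are always enough empty slots, and the borrowed bricks can always be returned.

Let $S$ be the number of bricks in the pantry or borrowed from it. Records are never erased, so apart from temporary labels, $S$ decreases only in ExtendNest. Initially, and whenever that procedure is called, $V\le10$ and hence $S\ge c^d/2-10$. The procedure uses at most $0.4c^d$ bricks. For large $c$, more than $2K$ bricks remain, which suffices for the marker and the arms. ∎

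*Proof of Theorem 3.1.* Lemma 4.1 handles step 1 in the FCC lattice. In any other lattice the full cube is given, and the rest of the algorithm does not depend on $\Sigma$ being the FCC set.

The invariants hold initially, since there are no trails. By Lemmas 4.6–4.8, the three procedures preserve them. Abandoning a trail also preserves them. In case (c), dropping the last $D$ ports of the newly active trail removes every pair in (I2) that relied on this trail being suspended. Lemma 4.9 shows that all operations have the resources they need.

We now count the rounds.

- No brick ever becomes outer again, so at most $n$ bricks are stored. Each room has a full frame, so ExtendNest is called at most $n$ times.
- A trail made by StartTrail has $3D$ ports. It cannot be abandoned before it loses a port, and this happens only when a brick is stored or a room is added. StartTrail is called only when there is no trail, so it is called $O(n)$ times.
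- By Lemma 4.8, there are therefore $O(n)$ trails in total. Each is activated at most once and abandoned at most once, so cases (a) and (c) occur $O(n)$ times.
- Each of the events above deletes $O(1)$ trail ports, and at most $n$ ports are on trails at any time. Hence $O(n)$ ports are appended, and by Lemma 4.6 case (b) occurs $O(n)$ times.

Each round and each call of ExtendNest takes time $O(n)$. So the loop ends after $O(n^2)$ steps, with all bricks in the nest.

For step 3, fix an edge of the box $N$ parallel to $e_1$, and call it the *axis*. Its cells are full. The robot walks along the axis to the first room that has a brick off the axis. It lifts a brick of that room that is farthest from the axis, measured along paths inside the room. This preserves connectivity. It then appends the brick at the end of the axis in direction $e_1$. Each brick takes time $O(n)$, and the robot stops when no brick is off the axis.

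To obtain small diameter, let the line be $0,e_1,\dots,(n-1)e_1$. The robot moves bricks from its far end to a box with corner $0$ in the nonpositive orthant. It adds layers to the box in the directions $-e_2,\dots,-e_d,-e_1$, cyclically. It finds the next cell of a layer by scanning the corresponding face of the box row by row, in time $O(n)$. When the line is used up, the field is a box whose sides differ by at most one, with at most one incomplete layer. Its diameter is $O(n^{1/d})$.

Optimality follows from Proposition 2.2, whose proof is unaffected by a cube of constant size in the initial field. ∎

## 5 Conclusion

We have shown that line formation in three-dimensional hybrid programmable matter takes $\Theta(n^2)$ steps, just as in the plane. The same bound holds for building a shape of smallest possible order of diameter.

Two questions remain. The first is whether a compact shape can be built in time $O(sn)$ for an initial field of span $s$, as in [4], while preserving connectivity in three dimensions. Our trails can be much longer than $s$. The second is how many spare bricks are really needed in higher dimensions, where we have shown only that a constant number suffices.
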